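\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}
\newcommand{\hU}{\widehat U}
\newcommand{\TL}{\mathrm{TL}}\newcommand{\FTL}{\mathrm{FTL}}\newcommand{\Y}{\mathrm Y}
\newcommand{\Mat}{\mathrm{Mat}}\newcommand{\Inv}{\mathrm{Inv}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\title[The Framisation of the Temperley--Lieb algebra of a Coxeter system]
{An isomorphism theorem and a basis for the Framisation of the Temperley--Lieb algebra of an arbitrary Coxeter system}
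\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temperley--Lieb algebra, Yokonuma--Hecke algebra, Coxeter group, reflection subgroup}
\subjclass[2020]{20C08, 20F55, 16S80}

\begin{document}

\begin{abstract}
We extend the isomorphism theorem of Chlouveraki and Pouchin for the Framisation of the Temperley--Lieb algebra from the symmetric group to all Coxeter systems, with unequal parameters and over any commutative ring. We prove that this algebra is always a free module, and we give a basis described by inversion sets. We also determine exactly when Lusztig's isomorphism theorem for Yokonuma--Hecke algebras holds over $\C[q,q^{-1}]$.
\end{abstract}

\maketitle

\section{Introduction}

Every Coxeter system has a generalised Temperley--Lieb algebra, obtained from its Iwahori--Hecke algebra by imposing one relation for each edge of the Coxeter graph with a finite label. Graham \cite[Theorem 6.2]{Gr} proved that the fully commutative elements index a basis of this quotient.

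Yokonuma's algebras \cite{Yo} enlarge the Iwahori--Hecke algebra by a finite torus. Lusztig \cite[\S34]{Lu} decomposed them, over a ring containing $q^{1/2}$, into matrix algebras over extended Hecke algebras of reflection subgroups; see \cite{JP,ER} for type $A$. Related algebras have since been attached to all Coxeter groups \cite{Ma1,FFP,Sa}, and structure theorems of the same kind appear in \cite{Ma2,GHM,LY}.

Less is known about their Temperley--Lieb quotients. The Framisation of the Temperley--Lieb algebra $\FTL_{d,n}(q)$ was defined in type $A$ by Goundaroulis, Juyumaya, Kontogeorgis and Lambropoulou \cite{GJKL}. Chlouveraki and Pouchin \cite[Theorem 4.7]{CP} proved that, over $\C[q,q^{-1}]$,
\begin{equation}\label{CP}
\FTL_{d,n}(q)\cong\bigoplus_{\mu}\Mat_{m_\mu}\bigl(\TL_{\mu_1}(q)\otimes\cdots\otimes\TL_{\mu_d}(q)\bigr),\qquad m_\mu=\frac{n!}{\mu_1!\cdots\mu_d!},
\end{equation}
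where $\mu$ runs over the compositions of $n$ with $d$ parts. Lacabanne and Poulain d'Andecy \cite{LP} interpreted this through Schur--Weyl duality, and Flores and Goundaroulis \cite{FG} studied Markov traces on an analogue of type $B$. We know of no earlier isomorphism theorem or basis theorem for Framisations of general Coxeter type.

In this paper we prove both. Let $W$ be a Coxeter group of finite rank. The characters of the torus are replaced by a $W$-set $X$, each point $x$ of which carries a reflection subgroup $W_x$. Theorem \ref{iso} states that, over any commutative ring,
\[
\FTL\cong\bigoplus_{\cO=Wx}\Mat_{\cO}\bigl(\TL(W_x,\cE_x)\rtimes_{\kappa}\Omega_x\bigr),
\]
where $\Omega_x$ is a complement of $W_x$ in the stabiliser of $x$ and $\kappa$ is an explicit cocycle. The algebra $\TL(W_x,\cE_x)$ is a \emph{partial} Temperley--Lieb algebra: the relation is imposed only on those edges of $W_x$ that generate a parabolic subgroup of $W$. For the symmetric group this is \eqref{CP}.

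Graham's theorem does not apply to partial Temperley--Lieb algebras, and its obvious analogue is false (Remark \ref{false}). Most of our work goes into this point. In Theorem \ref{partial} we prove the analogue under a condition on subgraphs with three vertices, and in Proposition \ref{triangle} we show that every reflection subgroup of every Coxeter group satisfies this condition. The outcome is Theorem \ref{basis}: $\FTL$ is always free, and a subset of the standard basis of the Yokonuma--Hecke algebra is a basis. In type $A$ this subset consists of the coloured permutations with no monochromatic pattern $321$. We deduce that $\FTL_{d,n}(q)$ is free over $\Z[1/d][q,q^{-1}]$, and we show that torsion appears if $d$ is not inverted.

Finally, Chlouveraki and Pouchin expected Lusztig's theorem to hold over $\C[q,q^{-1}]$ in all types \cite[Remark 4.4]{CP}. Theorem \ref{lusztig} shows that, in Lusztig's normalisation, it holds for all $d$ if and only if some cocharacter takes the value $1$ on every simple root. Thus it holds for $\mathrm{GL}_n$ and for adjoint groups, and fails for $\mathrm{SL}_2$.

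Throughout, $R$ is a commutative ring. For standard facts we refer to \cite{Hu} on Coxeter groups and to \cite{Se} on trees.

\section{A basis for partial Temperley--Lieb algebras}\label{sec-partial}

\subsection{The algebra $\TL(U,\cE)$}
Let $(U,\Sigma)$ be a Coxeter system, possibly of infinite rank, and let $m_{st}$ be the order of $st$. Choose $q_s\in R$ for $s\in\Sigma$, with $q_s=q_t$ when $m_{st}$ is odd. The Iwahori--Hecke algebra $\cH(U)$ has the standard basis $\{G_w\}_{w\in U}$, and $G_s^2=q_s+(q_s-1)G_s$.

An \emph{edge} is a pair $\{s,t\}\subseteq\Sigma$ with $3\le m_{st}<\infty$. For a set $\cE$ of edges, let $\TL(U,\cE)$ be the quotient of $\cH(U)$ by the ideal generated by the elements
\[
G_{s,t}:=\sum_{w\in\langle s,t\rangle}G_w,\qquad\{s,t\}\in\cE.
\]
If $\cE$ contains all edges, this is Graham's algebra $\TL(U)$. An \emph{$\cE$-braid} is an alternating word $sts\cdots$ of length $m_{st}$ with $\{s,t\}\in\cE$. An element of $U$ is \emph{$\cE$-free} if none of its reduced words contains an $\cE$-braid as a block of consecutive letters. We call $\cE$ \emph{admissible} if the following holds.
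\begin{itemize}
\item[(A)] Let $\{s,t\}\in\cE$ with $m_{st}\le5$, and let $k\in\Sigma\setminus\{s,t\}$. If $m_{ks}$ and $m_{kt}$ are finite and neither $\{k,s\}$ nor $\{k,t\}$ is in $\cE$, then $m_{ks}=m_{kt}=2$.
\end{itemize}
The set of all edges is admissible, so the next result contains Graham's theorem.

\begin{thm}\label{partial}
If $\cE$ is admissible, then the images of the $G_w$ with $w$ $\cE$-free form an $R$-basis of $\TL(U,\cE)$. The image of any $G_v$ is a combination of those with $\ell(w)\le\ell(v)$.
\end{thm}

\begin{rem}\label{false}
Some hypothesis is necessary, even when $\cE$ is closed under conjugation. Take $\Sigma=\{s,t,k\}$ with $m_{st}=3$, $m_{tk}=2$ and $m_{sk}=n\ge5$ odd. Let $\cE=\{\{s,t\}\}$, $R=\Q$ and $q_s=1$. The left ideal $\Q[U]G_{s,k}$ is the permutation module on the vertices of a triangulated surface with $n$ triangles at each vertex. In $\TL(U,\cE)$, the three vertices of each triangle add up to zero. Since $n$ is odd, all neighbours of a vertex become equal, and so all vertices become zero. Hence $G_{s,k}=0$, although all elements of $\langle s,k\rangle$ are $\cE$-free.
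\end{rem}

The rest of this section proves Theorem \ref{partial}. Let $\hU$ be the Coxeter group on $\Sigma$ in which the labels of the edges in $\cE$ are replaced by $\infty$. Until \S\ref{endproof}, words, lengths and subgroups refer to $\hU$, and we compute in $\cH(\hU)$. For an $\cE$-braid $p=s_1\cdots s_m$, set
\[
\rho_p:=G_p+\sum_{v\in\langle s_1,s_2\rangle,\ \ell(v)<m}G_v,
\]
and let $I$ be the ideal generated by all $\rho_p$. The difference of the two elements attached to an edge is the missing braid relation, so $\TL(U,\cE)=\cH(\hU)/I$.

Put $b_s:=1+G_s$, so that $G_sb_s=b_sG_s=q_sb_s$. We have
\begin{equation}\label{factor}
\rho_p=A_pb_{s_m}=b_{s_1}B_p,\qquad A_p=G_{s_1\cdots s_{m-1}}+\cdots,\quad B_p=G_{s_2\cdots s_m}+\cdots,
\end{equation}
where the dots stand for shorter terms. Continue the alternation by one letter and let $\bar p=s_2\cdots s_{m+1}$. Then $q_{s_1}=q_{s_{m+1}}$ and $\rho_p-\rho_{\bar p}=G_p-G_{\bar p}$. Expanding with these identities gives
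\begin{equation}\label{shift}
G_{s_1}\rho_{\bar p}-\rho_pG_{s_{m+1}}=\rho_p-\rho_{\bar p}.
\end{equation}

\subsection{Combinatorics of walls}
A reduced word $k_1\cdots k_n$ for $w$, with prefixes $c_i=k_1\cdots k_i$, \emph{meets} the reflections $c_{i-1}k_ic_{i-1}^{-1}$ in turn. We call them the \emph{walls} of $w$. Their set $\Inv(w)$ depends only on $w$, and $c$ is a prefix of some reduced word for $w$ if and only if $\Inv(c)\subseteq\Inv(w)$. We use the following consequence of \cite{Dy} and of the uniqueness of reduced words in an infinite dihedral group.
\begin{itemize}
\item[(W)] Two walls that are met in opposite orders by two reduced words for $w$ generate a finite group.
\end{itemize}

An \emph{occurrence} in $w$ is a triple $o=(u,p,v)$, where $p=s_1\cdots s_m$ is an $\cE$-braid, $w=upv$ and $\ell(w)=\ell(u)+m+\ell(v)$. We set
\[
f(o):=G_u\rho_pG_v=G_w+\text{shorter terms}.
\]
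A reduced word adapted to this factorisation meets first the \emph{walls of $u$}, then the walls $h_1,\dots,h_m$ of $p$, and then the \emph{walls of $v$}. By (W), every reduced word for $w$ meets $h_1,\dots,h_m$ in this order. The anti-automorphism $G_w\mapsto G_{w^{-1}}$ permutes the $\rho_p$, so each statement below has a mirror image.

Let $K$ be the set of generators outside $\{s_1,s_2\}$ that commute with $s_1$ and $s_2$. A wall is \emph{orthogonal} to $o$ if it lies in $u\langle K\rangle u^{-1}$. Let $u_0$ be the shortest element of $u\langle K\rangle$. No wall of $u_0$ is orthogonal to $o$. Writing $u=u_0c$, we get an occurrence $(u_0,p,cv)$ with the same value of $f$, because $G_c$ commutes with $\rho_p$. More generally, if $\tilde u=u_0\tilde c$ with $\tilde c\in\langle K\rangle$ and $\Inv(\tilde u)\subseteq\Inv(w)$, then $\tilde c$ is a prefix of $cv$. So there is an occurrence $(\tilde u,p,\tilde v)$ with the same walls $h_i$ and the same value of $f$. We say that it is obtained by \emph{sliding} $o$. Sliding only transfers orthogonal walls between $u$ and $v$.

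Set $\nu=2$ if $m\le5$, and $\nu=3$ if $m\ge6$.

\begin{lem}\label{orth}
A wall of $u$ that some reduced word for $w$ meets after $h_\nu$ is orthogonal to $o$. So is a wall of $v$ that some reduced word meets before $h_{m+1-\nu}$.
\end{lem}

\begin{proof}
It suffices to prove the first statement. Let $h$ be the wall, $\gamma'$ the word in question, and $\gamma$ a word adapted to $o$. Write $\{s,t\}=\{s_1,s_2\}$ and $U_0=\langle\Sigma\setminus\{s,t\}\rangle$. The group $\hU$ is the free product of $\langle\Sigma\setminus\{t\}\rangle$ and $\langle\Sigma\setminus\{s\}\rangle$ amalgamated over $U_0$. It acts on the Bass--Serre tree, whose edges are the cosets $cU_0$.

Suppose that $m\le5$, and let $r=(us_1)^{-1}h(us_1)$. By (W), the groups $\langle r,s\rangle$ and $\langle r,t\rangle$ are finite, so each fixes a vertex. The fixed subtrees of $s$ and $t$ lie on opposite sides of the edge $U_0$. Hence $r$ fixes this edge, that is, $r\in U_0$. Let $k$ be in the support of $r$. If $ks$ had infinite order, then the amalgam attached to the pair $\{k,s\}$ would show that $rs$ has infinite order. So $ks$, and likewise $kt$, has finite order in $\hU$. By (A) we have $k\in K$, as required.

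Suppose that $m\ge6$. The edges $\eps_l=us_1\cdots s_lU_0$, for $0\le l\le m$, form a path, and $h_l$ exchanges $\eps_{l-1}$ and $\eps_l$. An orthogonal wall fixes all of them. Conversely, a reflection that fixes three consecutive ones is orthogonal to $o$. Indeed, after conjugation it is a reflection $r$ with $r,srs,trt\in U_0$. Its root is supported outside $\{s,t\}$ and is perpendicular to the roots of $s$ and $t$, so it is supported on $K$.

The prefixes of a reduced word define a walk on the edges of the tree. At each step, either the walk stays on an edge, which the wall then fixes, or it turns about a vertex, which the wall then fixes. The walk never returns to an edge that it has left, because reduced words for elements of $U_0$ involve neither $s$ nor $t$. Let $1\le l\le m-1$. The word $\gamma$ shows that the edges $U_0$ and $wU_0$ lie on opposite sides of $\eps_l$. So every reduced word for $w$ enters $\eps_l$ from one side and leaves it towards the other. A reflection with a fixed vertex on each side fixes $\eps_l$. This proves:
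\begin{itemize}
\item[(T)] If one reduced word meets a wall before the step that leaves $\eps_l$, and another meets it after the step that enters $\eps_l$, then this wall fixes $\eps_l$.
\end{itemize}
Let $h_*$ be the wall by which $\gamma'$ leaves $\eps_2$. It does not fix $\eps_2$, so by (T) the word $\gamma$ does not meet it before $h_3$. It is not $h_l$ with $l\ge4$, since (T) would then make $h_l$ fix $\eps_{l-1}$. It is not a wall of $v$, since (T) would make it fix $\eps_3,\eps_4,\eps_5$, hence be orthogonal to $o$ and fix $\eps_2$. Thus $h_*=h_3$, and $\gamma'$ enters $\eps_3$ by $h_3$. Now (T) shows that $h$ fixes $\eps_1,\eps_2,\eps_3$, so $h$ is orthogonal to $o$.
\end{proof}

\begin{lem}\label{descent}
Let $k$ be a left descent of $w$. If $k=h_1$, then $f(o)=b_kG_uB_pG_v$. Otherwise $f(o)=G_kf(o^-)$ for an occurrence $o^-$ in $kw$.
\end{lem}

\begin{proof}
Some reduced word meets $k$ first, so $k\ne h_l$ for $l\ge2$. If $k=h_1$, then $G_kG_u=G_uG_{s_1}$, and we use \eqref{factor}. If $k$ is a wall of $u$, take $o^-=(ku,p,v)$. If $k$ is a wall of $v$, it is orthogonal to $o$ by Lemma \ref{orth}. Then $ku_0\in u\langle K\rangle$ and $\Inv(ku_0)=\Inv(u_0)\cup\{k\}$. Sliding to $ku_0$ brings us back to the previous case.
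\end{proof}

Let $I_n$ be the span of the $f(o)$, for all occurrences in elements of length at most $n$. Lemma \ref{descent} and the quadratic relation give $G_kf(o)\in I_{\ell(w)}$ when $k$ is a left descent of $w$. For any other $k\in\Sigma$ we have $G_kf(o)=f(ku,p,v)$. With the mirror statement, this gives
\begin{equation}\label{filter}
G_kI_n+I_nG_k\subseteq I_{n+1}\quad(k\in\Sigma),\qquad\text{and hence}\qquad I=\bigcup_nI_n.
\end{equation}

\subsection{Comparing two occurrences}

\begin{prop}\label{compare}
If $o$ and $o'$ are occurrences in an element $w$ of length $n$, then $f(o)-f(o')\in I_{n-1}$.
\end{prop}

\begin{proof}
We use induction on $n$. We write $\equiv$ for congruence modulo $I_{n-1}$, and use primes for the data attached to $o'$. If $w$ has a left descent other than $h_1$ and $h_1'$, the result follows from Lemma \ref{descent}, induction and \eqref{filter}. So we assume that it has none, and we make the mirror assumption on right descents.

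\smallskip\noindent
\emph{Case 1: after sliding, one of $u,u',v,v'$ is trivial.} By symmetry, let $u=1$. Apply Lemma \ref{descent} to $o'$ with the descents $s_1,s_2,\dots,s_m$ in turn, for as long as its second alternative holds. We obtain
\[
f(o')=G_{s_1\cdots s_j}f(o''),
\]
where $o''=(u'',p',v'')$ is an occurrence in $w''=s_{j+1}\cdots s_mv$, and either $j=m$ or $h_1''=s_{j+1}$. We use \eqref{filter} freely.

If $j=m$, then $f(o')\equiv\rho_pf(o'')\equiv\rho_pG_v=f(o)$.

If $j=m-1$, then $f(o'')=b_{s_m}F$ with $F=G_v+\text{shorter terms}$, by Lemma \ref{descent}. Hence $f(o')\equiv A_pb_{s_m}F=\rho_pF\equiv f(o)$.

Let $j\le m-2$. The word $s_{j+1}s_{j+2}\cdots$ for $w''$ meets first $h_1''$ and then $h=s_{j+1}s_{j+2}s_{j+1}$. These two walls generate an infinite group. By (W), $h$ is not a wall of $u''$. If it were a wall of $v''$, it would be met before $h_2''$ and so be orthogonal to $o''$ by Lemma \ref{orth}. It would then commute with $h_1''$, which is false. So $h$ is one of the $h_i''$, and their fixed order forces $h=h_2''$.

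Therefore $u''$ conjugates $(s_1',s_2')$ to $(s_{j+1},s_{j+2})$. It follows that $u''p'$ has a reduced word that starts with $m'$ alternating letters $s_{j+1}s_{j+2}\cdots$ and meets all the $h_i''$ first. By Lemma \ref{orth}, every wall of $u''$ is orthogonal to $o''$, so we can slide to $u''=1$. Then $p'=s_{j+1}\cdots s_{j+m}$ continues the alternation of $p$, and $v=s_{m+1}\cdots s_{m+j}v''$. Applying \eqref{shift} $j$ times gives $f(o')\equiv f(o)$.

\smallskip\noindent
\emph{Case 2: no sliding makes any of $u,u',v,v'$ trivial.} A left descent of $u_0$ is a left descent of $w$ different from $h_1$, so it is $h_1'$. Thus $h_1'$ is a wall of $u$ that is not orthogonal to $o$. By symmetry, $h'_{m'}$ is a wall of $v$ that is not orthogonal to $o$, while $h_1$ is a wall of $u'$ and $h_m$ is a wall of $v'$.

Let $\nu\le l\le m+1-\nu$. If $h_l$ were a wall of $u'$, then a word adapted to $o'$ would meet $h_1'$ after $h_\nu$, contrary to Lemma \ref{orth}. Similarly, $h_l$ is not a wall of $v'$. So $h_l$ is a wall of $p'$. If $m\ge4$, there are at least two such $l$. The rank two parabolic subgroups $\langle h_1,h_2\rangle$ and $\langle h_1',h_2'\rangle$ then share two reflections, and so they coincide. This contradicts (W), because $h_1$ and $h_1'$ are met in both orders. Hence $m=3$. By symmetry $m'=3$, and $h_2=h_2'$.

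Let $c=us_1$ and $c'=u's_1'$. An element of $\Inv(c)\setminus\Inv(c')$ is a wall of $u$ that a word adapted to $o'$ meets after $h_2$. An element of $\Inv(c')\setminus\Inv(c)$ is a wall of $v$ that such a word meets before $h_2$. All these walls are orthogonal to $o$, so $c'\in c\langle K\rangle$. As $h_1\in\Inv(c')$, the element $c's_1\in u\langle K\rangle$ is a prefix of $c'$. After sliding $o$, we may therefore assume that $c=c'$.

Now $p=sts$ and $p'=s'ts'$ with $s\ne s'$, and $q_s=q_t=q_{s'}=:q$. Both $s$ and $s'$ are right descents of $c$ and left descents of $(ct)^{-1}w$. So $\langle s,s'\rangle$ is finite. If $\Delta$ is its longest element, we have a reduced factorisation $w=w_1\Delta t\Delta w_2$ with $u=w_1(\Delta s)$ and $v=(s\Delta)w_2$. Write
\[
C:=\sum_{y\in\langle s,s'\rangle}G_y=Ab_s=b_sB,\qquad A=G_{\Delta s}+\cdots,\quad B=G_{s\Delta}+\cdots,
\]
where $B$ is the sum of the $G_y$ with $y\in\langle s,s'\rangle$ and $\ell(sy)>\ell(y)$. Since $\rho_p=b_sG_tb_s+b_s$, we obtain
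\[
f(o)\equiv G_{w_1}A\rho_pBG_{w_2}=G_{w_1}\bigl(CG_tC+(1+q+\dots+q^{\ell(\Delta)-1})C\bigr)G_{w_2}.
\]
The right-hand side is symmetric in $s$ and $s'$. Hence $f(o)\equiv f(o')$.
\end{proof}

\subsection{Proof of Theorem \ref{partial}}\label{endproof}
For each $w\in\hU$ that has an occurrence, choose one, $o_w$. By \eqref{filter}, Proposition \ref{compare} and induction on the length, the $f(o_w)$ span $I$. Each is $G_w$ plus shorter terms. So the $G_w$ for which $w$ has no occurrence form a basis of $\cH(\hU)/I$, and reduction to this basis never increases length. By Tits's solution of the word problem, the map $\hU\to U$ is a length-preserving bijection from these elements to the $\cE$-free elements of $U$. \qed

\section{Reflection subgroups and their parabolic edges}

\subsection{Canonical generators}
From now on, $(W,S)$ is a Coxeter system with $S$ finite, and $\cT$ is its set of reflections. Let $\Phi$ be the set of unit roots in the geometric representation $V$, and let $\alpha_r$ be the positive root of $r\in\cT$. Set $N(w)=\{r\in\cT\mid w\alpha_r<0\}$.

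Let $U$ be a subgroup generated by reflections, and $\Phi_U$ its set of roots. We recall the following results of Dyer \cite{Dy}; see also \cite{De}.
\begin{itemize}
\item The set $S_U=\{r\in U\cap\cT\mid N(r)\cap U=\{r\}\}$ is a set of Coxeter generators of $U$. The inversion set of $v\in U$ with respect to $S_U$ is $N(v)\cap U$.
\item If a set $J$ of reflections generates $U$, then $|S_U|\le|J|$, and every reflection in $U$ is $U$-conjugate to an element of $J$.
\item For $r\ne r'$ in $S_U$, we have $(\alpha_r,\alpha_{r'})=-\cos(\pi/m_{rr'})$ if $m_{rr'}<\infty$, and $(\alpha_r,\alpha_{r'})\le-1$ otherwise.
\item Call $u\in W$ \emph{$U$-reduced} if $N(u)\cap U=\emptyset$. Every $w\in W$ is uniquely $uv$ with $u$ $U$-reduced and $v\in U$. Moreover, $N(w)\cap U=N(v)\cap U$ and $uS_Uu^{-1}=S_{uUu^{-1}}$.
\end{itemize}
A \emph{parabolic} subgroup of $W$ is a conjugate of some $\langle J\rangle$ with $J\subseteq S$. It contains every reflection whose root lies in the span of its roots. Every finite subgroup lies in a finite parabolic subgroup. It follows that a dihedral reflection subgroup of order $2n$ lies in a unique finite parabolic subgroup of rank two, whose order is $2N$ with $n\mid N$.

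\begin{lem}\label{move}
{\rm(a)} A parabolic subgroup $P$ of $W$ contained in $U$ is $U$-conjugate to $\langle K\rangle$ for some $K\subseteq S_U$.

{\rm(b)} If $K\subseteq S_U$ generates a finite parabolic subgroup $P$ of $W$, then $uKu^{-1}\subseteq S$ for some $U$-reduced $u$.
\end{lem}

\begin{proof}
(a) Write $P=w^{-1}\langle J\rangle w$, and $w=uv$ as above. Then $J\subseteq S\cap uUu^{-1}\subseteq S_{uUu^{-1}}$. So $K=u^{-1}Ju$ lies in $S_U$ and generates $vPv^{-1}$.

(b) Averaging over $P$ is a linear surjection from $V^*$ onto the annihilator of $\Phi_P$. No root outside $\Phi_P$ vanishes on this annihilator. So we can choose a point of the open fundamental chamber whose average $\varphi$ vanishes on no root outside $\Phi_P$. Since $P$ permutes $\Phi_U^+\setminus\Phi_P$, the form $\varphi$ is positive on this set. The Tits cone is convex, so $u\varphi$ lies in the closed fundamental chamber for some $u$. Then $u\Phi_P=\Phi_{\langle J\rangle}$ for some $J\subseteq S$. Multiplying $u$ on the left by an element of $\langle J\rangle$, we may assume that $u\Phi_P^+=\Phi_{\langle J\rangle}^+$. Then $uKu^{-1}=J$, and $u$ sends all of $\Phi_U^+$ to positive roots.
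\end{proof}

\subsection{Parabolic edges}
Let $\cE_U$ be the set of edges of $(U,S_U)$ that generate a parabolic subgroup of $W$.

\begin{prop}\label{triangle}
The set $\cE_U$ is admissible.
\end{prop}

\begin{proof}
Let $s,t,k$ satisfy the hypotheses of (A). Put $m=m_{st}$, $n_1=m_{ks}$ and $n_2=m_{kt}$, and suppose that $n_1\ge3$. Let $D$ be the parabolic subgroup of rank two that contains $k$ and $s$. It has order $2N$, where $N=j_1n_1$ and $j_1\ge2$. In particular $N\ge6>m$.

The plane $\Pi$ spanned by $\alpha_k$ and $\alpha_s$ is Euclidean. An open Euclidean half-plane does not contain three vectors with pairwise non-positive products, so $\alpha_t\notin\Pi$. Hence $U_1=\langle D,t\rangle$ has exactly three canonical generators. Apply Lemma \ref{move}(a) in $U_1$ to $D$ and to $\langle s,t\rangle$. After conjugating the canonical generators inside $U_1$, we obtain Coxeter generators $r_1,r_2,r_3$ such that $D=\langle r_1,r_2\rangle$ and $\langle r_1,r_3\rangle$ is $U_1$-conjugate to $\langle s,t\rangle$. With $\theta=\pi/N$ and $c=\cos(\pi/m)\ge\frac12$, the corresponding simple roots satisfy
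\[
(\gamma_1,\gamma_2)=-\cos\theta,\qquad(\gamma_1,\gamma_3)=-c,\qquad(\gamma_2,\gamma_3)=-c',
\]
where $c'=0$ or $c'\ge\frac12$.

Write $\alpha_t\in\lambda\gamma_3+\Pi$. Then $|\lambda|\ge1$, because the non-zero coordinates of a root on the simple roots have absolute value at least $1$. (See \cite{Br}; this follows from the dihedral case by the induction in \cite[\S5.4]{Hu}.) Let $\pr$ be the orthogonal projection onto $\Pi$. We have
\[
|\pr\,\alpha_t|^2-1=\lambda^2\bigl(|\pr\,\gamma_3|^2-1\bigr),\qquad|\pr\,\gamma_3|\ge c/\sin\theta\ge1.
\]
Hence $|\pr\,\gamma_3|\le|\pr\,\alpha_t|$. Put $c_i=\cos(\pi/n_i)$ and $\mu=\sin(j_1\theta)/\sin\theta$. Computing $\pr\,\gamma_3$ in the basis $\gamma_1,\gamma_2$ and $\pr\,\alpha_t$ in the basis $\alpha_k,\alpha_s$, we obtain
\begin{equation}\label{ineq}
\mu^2\,(c^2+c'^2+2cc'\cos\theta)\le c^2+c_2^2+2cc_1c_2.
\end{equation}
Note that $\mu\ge2\cos\theta\ge\sqrt3$. If $c'\ge\frac12$, the left-hand side of \eqref{ineq} is at least $3(c^2+\frac14+\frac{\sqrt3}2c)>(c+1)^2$, which is impossible. So $c'=0$. Then \eqref{ineq} gives $c_2\ne0$, that is, $n_2\ge3$.

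The group $U_1$ has labels $N,m,2$ and is infinite. So $\langle k,t\rangle$ is $U_1$-conjugate to a subgroup of $\langle r_1,r_3\rangle$ or of $D$. In the first case $n_2$ divides $m\le5$, so $n_2=m$ and $\{k,t\}\in\cE_U$, contrary to the hypothesis. Hence $\langle k,t\rangle$ lies in a $U_1$-conjugate $D_2$ of $D$, and $N=j_2n_2$ with $j_2\ge2$.

Dividing \eqref{ineq} by $c^2$ gives $\mu^2\le1+4c_2^2+4c_1c_2$. If $j_1\ge3$, this yields the contradiction
\[
\frac{\sin^23\theta}{\sin^2\theta}\le\mu^2<1+4\cos^2\theta+4\cos3\theta\cos\theta=\frac{\sin^23\theta}{\sin^2\theta}.
\]
So $j_1=2$. Exchanging the roles of $s$ and $t$ gives $j_2=2$. Therefore $k$ is conjugate to $s$ in $D$, and to $t$ in $D_2$.

As $N$ is even, there is a retraction $U_1\to\langle r_1,r_3\rangle$ that kills $r_2$. It maps $D$ and $D_2$ to groups of order two, so $s$, $k$ and $t$ have the same image. But it is injective on the conjugate $\langle s,t\rangle$ of $\langle r_1,r_3\rangle$. This contradiction shows that $n_1=2$. By symmetry, $n_2=2$.
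\end{proof}

\section{An isomorphism theorem for the Framisation of the Temperley--Lieb algebra}

\subsection{The Yokonuma--Hecke algebra $\Y$ and its quotient $\FTL$}
A \emph{framing} of $W$ is a $W$-set $X$ together with, for each $x\in X$, a set $\cT_x$ of reflections fixing $x$, such that $\cT_{wx}=w\cT_xw^{-1}$. We fix parameters $q(r,x)\in R$, for $r\in\cT$ and $x\in X$, such that
\[
q(wrw^{-1},wx)=q(r,x),\qquad q(r,x)\in R^\times\ \text{ if }r\notin\cT_x.
\]
No invertibility is required when $r\in\cT_x$. Put $b(r,x)=q(r,x)-1$ if $r\in\cT_x$, and $b(r,x)=0$ otherwise.

Consider the quiver with vertex set $X$ and an arrow $g_s:x\to sx$ for each $s\in S$ and $x\in X$. Write $E_x$ for the trivial path at $x$, and $g_{s_k}\cdots g_{s_1}E_x$ for a path starting at $x$. The \emph{Yokonuma--Hecke algebra} $\Y$ is the quotient of the path algebra over $R$ by the braid relations of $W$ at every vertex and by
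\[
g_s^2E_x=q(s,x)E_x+b(s,x)\,g_sE_x .
\]
It has a unit when $X$ is finite. Reduced words define elements $g_wE_x$. The \emph{Framisation of the Temperley--Lieb algebra} $\FTL$ is the quotient of $\Y$ by the ideal generated by the elements
\begin{equation}\label{gens}
\sum_{w\in\langle s,t\rangle}g_wE_x,\qquad\text{where $\{s,t\}$ is an edge of $(W,S)$ and $s,t\in\cT_x$.}
\end{equation}

\begin{exmp}\label{examples}
(1) Let $W=\mathfrak S_n$ and $X=(\Z/d\Z)^n$, let $\cT_x$ consist of the transpositions $(i,j)$ with $x_i=x_j$, and let all parameters be equal to a unit $q$. Let $R$ be an algebra over $\Z[1/d,e^{2\pi i/d}]$. Identifying the $E_x$ with the primitive idempotents of the group algebra of $\langle t_1,\dots,t_n\rangle$, we recover the algebras $\Y_{d,n}(q)$ and $\FTL_{d,n}(q)$ of \cite{GJKL,CP}.

(2) Let $W$ be the Weyl group of a root datum with character lattice $L$. Let $X=L/dL$ and $\cT_\lambda=\{s_\alpha\mid\langle\lambda,\alpha^\vee\rangle\equiv0\bmod d\}$. The constant parameter $q$ gives the algebra of \cite[\S34]{Lu}.

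(3) Let $X$ be the set of all reflection subgroups $U$, with $\cT_U=U\cap\cT$ and $q(r,U)=1$ for $r\notin U$. For finite $W$, this gives Marin's algebra $\mathcal C_W$ \cite{Ma1}.
\end{exmp}

\subsection{The structure of $\Y$}
The results of this subsection are variants of known ones \cite{Lu,Ma1,Ma2,GHM,LY,FFP}. We give proofs because we need them without square roots and with possibly non-invertible parameters.

\begin{prop}\label{standard}
The elements $g_wE_x$, for $w\in W$ and $x\in X$, form an $R$-basis of $\Y$.
\end{prop}

\begin{proof}
They clearly span. On the free module with basis $[w,x]$, define
\begin{align*}
\mathsf L_s[w,x]&=\begin{cases}[sw,x]&\text{if }sw>w,\\ q(s,wx)[sw,x]+b(s,wx)[w,x]&\text{otherwise,}\end{cases}\\
\mathsf R_t[w,x]&=\begin{cases}[wt,tx]&\text{if }wt>w,\\ q(t,x)[wt,tx]+b(t,x)[w,x]&\text{otherwise.}\end{cases}
\end{align*}
Let $E_y$ act as the projection onto the span of the $[w,x]$ with $wx=y$. Since $b(t,x)\ne0$ implies $tx=x$, the operator $\mathsf R_t$ commutes with the $E_y$, and $\mathsf L_sE_y=E_{sy}\mathsf L_s$. Moreover $\mathsf L_s$ commutes with $\mathsf R_t$. As in \cite[\S7.2]{Hu}, the only case to check is $sw=wt$, and there $q(s,wx)=q(t,x)$ and $b(s,wx)=b(t,x)$.

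The $\mathsf L_s$ satisfy the relations of $\Y$ on the vectors $[1,y]$. These vectors generate the module under the $\mathsf R_t$, so the relations hold everywhere. Finally, $g_wE_x$ sends $[1,x]$ to $[w,x]$.
\end{proof}

Let $W_x=\langle\cT_x\rangle$. This group fixes $x$ and so normalises $\cT_x$; hence $W_x\cap\cT=\cT_x$. We write $S_x$, $\cE_x$ and ``$x$-reduced'' for $S_{W_x}$, $\cE_{W_x}$ and ``$W_x$-reduced''. The $x$-reduced elements fixing $x$ form a group $\Omega_x$, which permutes $S_x$ and $\cE_x$. The stabiliser of $x$ is $W_x\rtimes\Omega_x$. We give $\cH(W_x)$ the parameters $q(r,x)$, for $r\in S_x$.

For each $W$-orbit of pairs $(r,x)$ with $r\notin\cT_x$, adjoin to $R$ a formal square root $a(r,x)$ of $q(r,x)$. The resulting ring $R'$ is a free $R$-module, so $\Y\subseteq R'\otimes_R\Y$. Set
\[
a(w,x):=\prod_{r\in N(w)\setminus\cT_x}a(r,x),\qquad\kappa(\omega,\omega'):=\frac{a(\omega,x)\,a(\omega',x)}{a(\omega\omega',x)}\quad(\omega,\omega'\in\Omega_x).
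\]
We shall see that $\kappa$ takes values in $R^\times$. If $\Omega_x$ acts on an algebra $B$, we write $B\rtimes_\kappa\Omega_x$ for $\bigoplus_\omega B\,g_\omega$, with $g_\omega b=\omega(b)g_\omega$ and $g_\omega g_{\omega'}=\kappa(\omega,\omega')g_{\omega\omega'}$. Note that $\kappa=1$ if $q(r,x)=1$ for all $r\notin\cT_x$.

\begin{prop}\label{corner}
{\rm(a)} The map $G_v\mapsto a(v,x)^{-1}g_vE_x$ embeds $\cH(W_x)$ in $E_x\Y E_x$.

{\rm(b)} Let $u$ be $x$-reduced and $v\in W_x$. Then $g_uE_x$ is an invertible arrow from $x$ to $ux$. We have $g_uG_v\in R^\times g_{uv}E_x$ and $g_uG_v=G_{uvu^{-1}}\,g_uE_x$, where $G_{uvu^{-1}}\in\cH(W_{ux})$.

{\rm(c)} $E_x\Y E_x=\cH(W_x)\rtimes_\kappa\Omega_x$.
\end{prop}

\begin{proof}
Put $\tilde g_wE_x=a(w,x)^{-1}g_wE_x$. This is the product of the $\tilde g_s$ along any reduced word for $w$. The $\tilde g_s$ satisfy the relations of $\Y$, with $q(s,y)$ replaced by $1$ whenever $s\notin\cT_y$. In the path defined by a reduced word for an $x$-reduced element, every arrow $y\to sy$ has $s\notin\cT_y$. Hence
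\begin{equation}\label{mult}
\tilde g_w\tilde g_uE_x=\tilde g_{wu}E_x\ \text{ if $u$ is $x$-reduced},\qquad
\tilde g_u\tilde g_wE_x=\tilde g_{uw}E_x\ \text{ if $u$ is $wx$-reduced}.
\end{equation}

Let $r\in S_x$. By Lemma \ref{move}(b), there is an $x$-reduced $u$ with $s=uru^{-1}\in S$. By \eqref{mult}, $\tilde g_w\tilde g_rE_x=\tilde g_{wu^{-1}}\tilde g_s\tilde g_uE_x$. Since $s\in\cT_{ux}$ and $wu^{-1}\alpha_s=w\alpha_r$, we get
\[
\tilde g_w\tilde g_rE_x=\begin{cases}\tilde g_{wr}E_x&\text{if }r\notin N(w),\\ q(r,x)\,\tilde g_{wr}E_x+(q(r,x)-1)\,\tilde g_wE_x&\text{if }r\in N(w).\end{cases}
\]
For $w\in W_x$, this is the multiplication rule of $\cH(W_x)$.

The map $r'\mapsto rr'r$ is an involution of $N(r)\setminus\{r\}$ without fixed points, and it preserves $a(r',x)$. So $a(r,x)\in R^\times$ and $\tilde g_rE_x\in\Y$. With Proposition \ref{standard}, this proves (a).

The identities in (b) and (c) follow from \eqref{mult}. The scalars that occur lie in $R$ by Proposition \ref{standard}, and they are units because their squares are units of $R$. The same proposition shows that the $G_vg_\omega E_x$ form a basis of $E_x\Y E_x$.
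\end{proof}

\subsection{The isomorphism theorem}
In each $W$-orbit $\cO\subseteq X$ choose a point $x$. For each $y\in\cO$ choose an $x$-reduced $u_y$ with $u_yx=y$, and put $\tau_y=g_{u_y}E_x$. We write $\Mat_\cO$ for matrices indexed by $\cO$ with finitely many non-zero entries, and $M_{z,y}$ for the matrix units.

\begin{thm}\label{iso}
The map that sends $F\in E_z\Y E_y$ to $\tau_z^{-1}F\tau_y\,M_{z,y}$ induces isomorphisms of $R$-algebras
\[
\Y\cong\bigoplus_{\cO}\Mat_\cO\bigl(\cH(W_x)\rtimes_\kappa\Omega_x\bigr),\qquad
\FTL\cong\bigoplus_{\cO}\Mat_\cO\bigl(\TL(W_x,\cE_x)\rtimes_\kappa\Omega_x\bigr).
\]
If every finite label of $(W,S)$ is a prime or $4$, then $\TL(W_x,\cE_x)=\TL(W_x)$ for all $x$.
\end{thm}

\begin{proof}
The first isomorphism is immediate from Proposition \ref{corner}. Let $J$ be the ideal generated by the elements \eqref{gens}. Its image in the summand indexed by $\cO$ is $\Mat_\cO(E_xJE_x)$. Let $I_x\subseteq\cH(W_x)$ be the ideal generated by the $G_{r,r'}$ with $\{r,r'\}\in\cE_x$. It is stable under $\Omega_x$, and we must show that $E_xJE_x=\bigoplus_\omega I_xg_\omega$.

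A generator \eqref{gens} at $y\in\cO$ is the element $G_{s,t}$ of $\cH(W_y)$. By Proposition \ref{corner}(b), its image is $G_{r,r'}M_{y,y}$, where $\{r,r'\}=u_y^{-1}\{s,t\}u_y$. This pair lies in $\cE_x$, which proves one inclusion.

Conversely, let $\{r,r'\}\in\cE_x$. By Lemma \ref{move}(b), some $x$-reduced $u$ conjugates it to an edge $\{s,t\}$ of $(W,S)$, and $s,t\in\cT_{ux}$. Then $G_{r,r'}=(g_uE_x)^{-1}G_{s,t}\,g_uE_x\in J$, which proves the other inclusion.

Finally, the label of an edge of $W_x$ is at least $3$ and divides the label of the rank two parabolic subgroup that contains it. If the latter is a prime or $4$, the two labels are equal.
\end{proof}

In Example \ref{examples}(1), $W_x$ is a Young subgroup and $\Omega_x$ is trivial, so we recover \eqref{CP}. The last assertion of the theorem covers all finite and affine Weyl groups without a component of type $G_2$ or $\widetilde G_2$. If $W$ has type $G_2$ and $W_x$ has type $A_2$, then $\cE_x$ is empty and $\TL(W_x,\cE_x)$ is the whole Hecke algebra.

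\subsection{A basis for $\FTL$}
We say that a set of reflections \emph{contains a braid} if it contains all the reflections of some finite irreducible parabolic subgroup of $W$ of rank two.

\begin{thm}\label{basis}
For every Coxeter system of finite rank, every framing and all parameters, $\FTL$ is a free $R$-module with basis
\[
\{\,g_wE_x\mid x\in X,\ w\in W,\ N(w)\cap\cT_x\text{ contains no braid}\,\}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{corner} and the proof of Theorem \ref{iso}, which applies to any choice of $x$ in its orbit, we have $\FTL\,E_x=\bigoplus_ug_u\,\TL(W_x,\cE_x)$, where $u$ runs over the $x$-reduced elements. By Theorem \ref{partial} and Proposition \ref{triangle}, the $g_{uv}E_x$ with $v\in W_x$ $\cE_x$-free form a basis of this module. Since $N(uv)\cap\cT_x=N(v)\cap\cT_x$, it remains to show that $v$ is $\cE_x$-free if and only if $N(v)\cap\cT_x$ contains no braid.

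If a reduced word for $v$ in $S_x$ contains an $\cE_x$-braid, the inversions coming from its letters are the reflections of a conjugate of the corresponding parabolic subgroup.

Conversely, suppose that $N(v)\cap\cT_x$ contains the reflections of a finite irreducible parabolic subgroup $P$ of rank two. Then $v$ is the unique longest element of $vP$ for the length function of $W_x$. By Lemma \ref{move}(a), $P$ is $W_x$-conjugate to the group generated by an edge in $\cE_x$. Now take $R=\Z$ and all parameters equal to $1$. Then $\sum_{y\in P}vy=0$ in $\TL(W_x,\cE_x)$, so $v$ is a combination of shorter elements. By Theorem \ref{partial}, $v$ is not $\cE_x$-free.
\end{proof}

When $X$ is a point and $\cT_x=\cT$, the criterion in this proof describes the fully commutative elements. For finite and affine Weyl groups, such descriptions are due to Fan and Stembridge \cite{FS} and to Cellini and Papi \cite{CePa}.

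In Example \ref{examples}(1), the condition in Theorem \ref{basis} says that there are no $i<j<k$ with $x_i=x_j=x_k$ and $w(i)>w(j)>w(k)$. This allows us to remove the roots of unity from the ground ring.

\begin{cor}\label{noroots}
The algebra $\FTL_{d,n}(q)$, defined over $\Z[1/d][q,q^{-1}]$ by the presentation in \cite{CP}, is a free module.
\end{cor}

\begin{proof}
Let $A=\Z[1/d][t_1,\dots,t_n]/(t_i^d-1)$ and $e_{ij}=\frac1d\sum_{l=0}^{d-1}t_i^lt_j^{-l}$. Let $\eta_w$ be the product of the idempotents $1-e_{ij}e_{jk}$ over all $i<j<k$ with $w(i)>w(j)>w(k)$. By Theorem \ref{basis}, the natural map
\[
\bigoplus_{w\in\mathfrak S_n}g_w\,\eta_wA[q,q^{-1}]\longrightarrow\FTL_{d,n}(q)
\]
becomes bijective after adjoining $e^{2\pi i/d}$. By faithful flatness it is bijective. Each $\eta_wA$ is finitely generated and torsion-free over $\Z[1/d]$, hence free.
\end{proof}

\begin{rem}
For $d\ge2$, one cannot avoid inverting $d$ by clearing denominators. Take $n=4$ and $q=1$. The resulting ring is $\Z[G(d,1,4)]/J$, where $J$ is generated by the sum of the elements of $G(d,d,3)$. Suppose that a group element sends the $j$-th basis vector to $e^{2\pi ia_j/d}$ times the $w(j)$-th, with $0\le a_j<d$. Then $J$ is spanned by the characteristic functions of the sets obtained by prescribing $w(j)$ and $a_j$ for a single $j$, together with $\sum_ia_i\bmod d$. So $J$ contains the function $F$ that equals $\sum_ja_j$ on $G(d,d,4)$ and vanishes elsewhere.

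The function $F/d$ is integral, but it is not in $J$. Otherwise it would equal $\sum_jf_j(a_j)$ on the diagonal matrices of $G(d,d,4)$, for some integer-valued $f_j$. The functions $\phi_j(a)=a/d-f_j(a)$ would satisfy $\sum_j\phi_j(a_j)=0$ whenever $d\mid\sum_ja_j$. Each $\phi_j-\phi_j(0)$ would then be a homomorphism $\Z/d\Z\to\Q$, hence zero, whereas $\phi_j(1)-\phi_j(0)\notin\Z$. So the quotient has torsion.
\end{rem}

\section{Lusztig's isomorphism theorem over $\C[q,q^{-1}]$}

We now take the framing $X=L/dL$ of Example \ref{examples}(2), with $R=\C[q,q^{-1}]$ and all parameters equal to $q$. In this section $\Phi$ is the root system of the root datum, and $\rho^\vee$ is half the sum of the positive coroots. The cocycle is
\[
\kappa(\omega,\omega')=q^{(\ell(\omega)+\ell(\omega')-\ell(\omega\omega'))/2}.
\]
It is a coboundary over $\C[q^{1/2},q^{-1/2}]$, and the first isomorphism of Theorem \ref{iso} then becomes Lusztig's. We say that \emph{Lusztig's theorem holds over $R$} if there is some isomorphism of $R$-algebras
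\[
\Y\cong\bigoplus_\cO\Mat_\cO\bigl(\cH(W_x)\rtimes\Omega_x\bigr),
\]
where the crossed products are untwisted.

\begin{thm}\label{lusztig}
{\rm(a)} Lusztig's theorem holds over $R$ if and only if, for all $x\in L/dL$, every element of $\Omega_x$ has even length in $W$. The same criterion holds for $\FTL$, with $\TL(W_x,\cE_x)$ in place of $\cH(W_x)$.

{\rm(b)} The criterion is satisfied whenever $d$ is odd. It is satisfied for all $d$ if and only if some $\eta\in\mathrm{Hom}(L,\Z)$ takes the value $1$ on every simple root.
\end{thm}

\begin{proof}
(a) If all elements of $\Omega_x$ have even length, replacing $g_\omega$ by $q^{-\ell(\omega)/2}g_\omega$ removes $\kappa$. Call the other orbits \emph{bad}, and suppose that bad orbits exist.

Every untwisted crossed product has the character $G_r\mapsto-1$, $\omega\mapsto1$. For a bad orbit, the twisted one has no character with values in $\C(q)$. Indeed, let $\omega\in\Omega_x$ have odd length and order $j$. Then $g_\omega^{2j}=q^{j\ell(\omega)}E_x$, and no element of $\C(q)$ satisfies this equation, as the order of vanishing at $q=0$ shows.

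Let $n$ be the least cardinality of a bad orbit. Extend scalars to $\C(q)$ and count the simple modules of dimension $n$. The orbits that are not bad contribute equally to the two algebras. The bad orbits contribute none to the twisted algebra and at least one to the untwisted algebra. So the algebras are not isomorphic. This argument also applies to $\FTL$, since the character above kills every $G_{r,r'}$.

(b) Let $\lambda\in L$ represent $x$. For $w$ fixing $x$, put $\mu_w=(\lambda-w\lambda)/d\in L\cap\Q\Phi$. We claim that
\begin{equation}\label{parity}
\ell(\omega)\equiv\langle\mu_\omega,2\rho^\vee\rangle\pmod2\qquad\text{for }\omega\in\Omega_x.
\end{equation}
Put $y_\alpha=\langle\lambda,\alpha^\vee\rangle/d$, and let $\Phi_\omega$ be the set of positive roots that $\omega$ makes negative. Since $\rho^\vee-\omega^{-1}\rho^\vee=\sum_{\alpha\in\Phi_\omega}\alpha^\vee$, we have $\langle\mu_\omega,2\rho^\vee\rangle=2\sum_{\alpha\in\Phi_\omega}y_\alpha$.

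Let $\psi(y)=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $\psi(y)=0$ for $y\in\Z$. This function is odd and has period $1$. By periodicity, the sum $\sum_{\alpha>0}\psi(y_\alpha)$ is unchanged when $\lambda$ is replaced by $\omega\lambda$. By oddness, it changes by $-2\sum_{\alpha\in\Phi_\omega}\psi(y_\alpha)$, so this last sum is zero. No $y_\alpha$ with $\alpha\in\Phi_\omega$ is an integer, because $\omega$ is $x$-reduced. Hence $\sum_{\alpha\in\Phi_\omega}y_\alpha\in\ell(\omega)/2+\Z$, which proves \eqref{parity}.

The integer $d\langle\mu_\omega,2\rho^\vee\rangle$ is even, which settles the case where $d$ is odd. If $\eta$ exists, it agrees with $\rho^\vee$ on $\Q\Phi$, and so $\langle\mu_\omega,2\rho^\vee\rangle$ is always even.

Suppose that $\eta$ does not exist. As $L\cap\Q\Phi$ is a direct summand of $L$, it contains an element $\mu$ with $\langle\mu,2\rho^\vee\rangle$ odd. Let $c$ be a Coxeter element, so that $1-c$ is invertible on $\Q\Phi$. Choose $d$ such that $\lambda=d(1-c)^{-1}\mu$ lies in $L$. Then $c$ fixes the class $x$ of $\lambda$, and $\mu_c=\mu$. Write $c=\omega v$ with $\omega\in\Omega_x$ and $v\in W_x$. We have $\mu_{ww'}=\mu_w+w\mu_{w'}$, and $\mu_r\in\Z\Phi$ for $r\in\cT_x$. Hence $\mu_\omega\equiv\mu\pmod{\Z\Phi}$. Since $2\rho^\vee$ is even on $\Z\Phi$, \eqref{parity} shows that $\ell(\omega)$ is odd.
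\end{proof}

\begin{exmp}
For $\mathrm{GL}_n$ one can take $\eta=(n-1,\dots,1,0)$, in agreement with \cite[Theorem 4.3]{CP}. For adjoint groups one can take $\eta=\rho^\vee$. For $\mathrm{SL}_2$ and $d=2$, the non-trivial point of $X$ has $W_x=1$ and $\Omega_x=W$. The corresponding summand of $\Y$ is $R[g]/(g^2-q)$, which is not isomorphic to $R[\Z/2\Z]$.
\end{exmp}

\begin{rem}
Elements such as $\eta$ are the twisting elements of Buzzard and Gee \cite{BG}. The obstruction depends on the normalisation of the quadratic relation. If one takes $q(r,x)=1$ for $r\notin\cT_x$, as in \cite{Ma1}, then $\kappa=1$, and Theorem \ref{iso} gives untwisted isomorphisms over $\Z[q]$ in all types.
\end{rem}

\end{document}
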